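\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\pp}{\partial\bar{\partial}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rc}{Ric}
\DeclareMathOperator{\sca}{S}
\DeclareMathOperator{\hsc}{H}

\title[Short proofs for partially semi-positive curvature]{Short proofs for compact K\"ahler manifolds with partially semi-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

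\begin{document}

\begin{abstract}
In this paper, we give short proofs of the two main results of S.~Zhang and X.~Zhang on partially semi-positive curvature. The first says that a compact K\"ahler manifold is rationally connected exactly when its tangent bundle is BC-$p$ positive for every $p$. We obtain one implication from the maximum principle on a single disc, and the other from a conformal factor built around a single rational curve. The second result is the structure theorem for $k$-semi-positive Ricci curvature and semi-positive $k$-scalar curvature. We deduce it from Stokes' theorem on the manifold and on the fibres of its MRC fibration, without any calculus of singular currents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements}

S.~Zhang and X.~Zhang \cite{ZZ} proved two results on the maximal rationally connected (MRC) fibration under curvature conditions that permit some negative directions. Our purpose is to prove both, at full strength, by simpler means. We discuss them in turn. Throughout, manifolds are connected, $n=\dim X$, and $\rd(X)$ is the dimension of a general fibre of the MRC fibration.

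\subsection{BC positivity and rational connectedness}
The two notions below are due to Ni \cite{Ni} and Yang \cite{Y20} respectively.

\begin{definition}
Let $R$ be the Chern curvature of a Hermitian metric on $T_X$. For a $p$-plane $\Sigma\subset T_{X,x}$ with unitary basis $e_1,\dots,e_p$, put
\[
\Theta_\Sigma(v)=\sum_{i=1}^pR(v,\bar v,e_i,\bar e_i),\qquad v\in T_{X,x}.
\]
We call $T_X$ \emph{BC-$p$ positive} if, for some metric, every such form $\Theta_\Sigma$ takes a positive value. We call it \emph{uniformly RC-positive} if, for some metric, each point has a tangent vector $v$ with $R(v,\bar v,\cdot,\cdot)$ positive definite.
\end{definition}

The first main result of \cite{ZZ} is part (2) of the following theorem.

\begin{theorem}\label{thm-vanishing}
Let $X$ be a compact complex manifold whose tangent bundle is BC-$p$ positive.
\begin{enumerate}
\item Every morphism from a pseudo-effective line bundle to $\Omega_X^p$ is zero.
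\item If $f:X\dashrightarrow Y$ is a dominant meromorphic map to a compact complex manifold of dimension $p$, then $K_Y$ is not pseudo-effective.
\end{enumerate}
\end{theorem}

\noindent The proof of (2) in \cite{ZZ} combines the maximum principle with a Bochner inequality for currents. It also requires showing that the forms pulled back from $Y$ stay decomposable at the points of indeterminacy. Both auxiliary steps disappear if one maximizes over pairs $(x,\Sigma)$ instead of points $x$, and one then gets the stronger statement (1). This device is Ni's use of the comass \cite{Ni}, by which he proved (1) for the trivial line bundle. The possibility of obtaining (1) in this way is raised in \cite[Remark 3.5]{ZZ}.

\begin{theorem}[{\cite[Theorem 1.3]{ZZ}}]\label{thm-rd}
If $X$ is compact K\"ahler and $T_X$ is BC-$p$ positive for all $k\leq p\leq n$, where $1\leq k\leq n$, then $\rd(X)\geq n-k+1$.
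\end{theorem}

\begin{theorem}\label{thm-criterion}
For a compact K\"ahler manifold $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is rationally connected;
\item $T_X$ is uniformly RC-positive;
\item $T_X$ is BC-$p$ positive for every $1\leq p\leq n$.
\end{enumerate}
\end{theorem}

\noindent The equivalence of (1) and (3) is \cite[Theorem 1.4]{ZZ}. There, (1)$\Rightarrow$(3) is taken from Li--Zhang--Zhang \cite{LZZ}, who use the Uhlenbeck--Yau continuity method. The stronger implication (1)$\Rightarrow$(2) is a recent theorem of Qing--Sun--Zhou \cite{QSZ}. They average over the deformations of a very free curve, extract a Gauduchon metric from the resulting form and solve its Laplace equation; surfaces are treated through a separate blow-up theorem. Like them, we start from a very free curve and change the metric conformally. However, we use only the curve itself, one explicit bump function and the ordinary Poisson equation, and the construction is the same in all dimensions $n\geq2$. The bump function comes from the classical convexity properties of submanifolds with positive normal bundle (cf.\ \cite{Sch}).

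We also recover the applications given in \cite{ZZ}. Write $\hsc$ for the holomorphic sectional curvature and $\rc^\perp=\rc-\hsc$ on unit vectors. The case $\rc^\perp>0$ below was conjectured in \cite{NWZ}.

\begin{corollary}\label{cor}
A compact complex manifold is rationally connected if it carries either
\begin{enumerate}
\item a conformally K\"ahler metric with $\hsc>0$, or
\item a K\"ahler metric with $\rc^\perp\geq0$ everywhere and $\rc^\perp>0$ at one point.
\end{enumerate}
\end{corollary}

\subsection{Structure theorems for intermediate curvature conditions}
The following curvature, introduced in \cite{ZZ}, allows several conditions to be treated together.

\begin{definition}
For a K\"ahler metric, real numbers $a,b$ and a $k$-plane $\Sigma\subset T_{X,x}$, let $\sca_{a,b,k}(\Sigma)$ be the mean of $a\rc(v,\bar v)+b\hsc(v)$ over the unit sphere of $\Sigma$.
\end{definition}

\noindent Thus $\sca_{1,0,k}\geq0$ says that the Ricci curvature is $k$-semi-positive, and $\sca_{0,1,k}\geq0$ says that the $k$-scalar curvature is semi-positive. A \emph{locally constant fibration} with fibre $F$ is a map $(Y_{\rm univ}\times F)/\pi_1(Y)\to Y$, where $\pi_1(Y)$ acts on $F$ by automorphisms. The next statement contains \cite[Theorems 1.10 and 4.2]{ZZ}.

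\begin{theorem}\label{thm-structure}
Let $(X,g)$ be compact K\"ahler with $\sca_{a,b,k}\geq0$, where $a\geq0$ and $a+\frac{2b}{k+1}>0$. Put $p=n-\rd(X)$. Then either $\rd(X)\geq n-k+1$, or $X$ is a locally constant fibration over a compact $p$-dimensional manifold $Y$, with rationally connected fibre $F$, and there are K\"ahler metrics $g_Y,g_F$ such that:
\begin{enumerate}
\item the universal cover of $(X,g)$ is holomorphically isometric to the product of the universal cover of $(Y,g_Y)$ with $(F,g_F)$;
\item $g_Y$ satisfies $\rc\equiv0$ and $\sca_{a,b,k}\equiv0$;
\item $g_F$ satisfies $a\rc+\frac{2b}{p+2}\hsc\geq0$ on unit vectors.
\end{enumerate}
\end{theorem}

\noindent For $k=1$, the cases $\rc\geq0$ and $\hsc\geq0$ go back to Campana--Demailly--Peternell \cite{CDP} and Matsumura \cite{M22,M25}. The borderline condition $\rc^\perp\geq0$ over a curve, which is not covered by the hypothesis, was recently settled by Wang \cite{W}.

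As in \cite{CDP,ZZ}, we work with the function $\psi=e^\varphi|\eta|^2$, where $\eta$ is a local generator of $f^*K_Y$ and $\varphi$ is a plurisubharmonic weight. The proof in \cite{ZZ} differentiates $\varphi$. It therefore needs Sobolev estimates for $e^\varphi$, Bedford--Taylor convergence, integration by parts for products of currents, and a form of Demailly's integrability theorem \cite{D02}. It concludes with theorems of H\"oring and Ehresmann on foliations.

We use none of these tools. We integrate the smooth form $\rho=\pp\log|\eta|^2$, and $\psi$ serves only as a bounded density. The point is that $\psi\,dV$ is the product of a measure on the base with the volume of the fibres. Hence the vertical trace of $\rho$ integrates to zero by Fubini's theorem, while its full trace has non-positive integral. These two facts force the fibration to be parallel. Integration along MRC fibres was used earlier by Heier--Wong \cite{HW} and Matsumura \cite{M22}, and a related Stokes argument in codimension one appears in \cite{W}.

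\medskip
Section \ref{sec-basic} states the results we quote and records some linear algebra. Section \ref{sec-BC} proves Theorems \ref{thm-vanishing}--\ref{thm-criterion}, and Section \ref{sec-structure} proves Theorem \ref{thm-structure}. These last two sections are independent of each other, and no result of \cite{ZZ} is assumed.

\section{Basic materials}\label{sec-basic}

\subsection*{Notations and conventions}
We regard $\pp u$ as a Hermitian form and write $u_{v\bar v}$ for its value on $v$. The trace of a Hermitian form on a subspace $W$ is $\tr_W$, and $\Delta=\tr\pp$. A line bundle is \emph{pseudo-effective} if it has a singular metric for which each local holomorphic frame has squared norm $e^{-\varphi}$, with $\varphi\not\equiv-\infty$ plurisubharmonic (psh).

\subsection{MRC fibrations}
We quote the following facts.

\begin{enumerate}
\item[(F1)] A compact K\"ahler manifold has an MRC fibration $f:X\dashrightarrow Y$, where $Y$ is a compact K\"ahler manifold that is not uniruled. It restricts to a proper holomorphic submersion $X^\circ\to Y^\circ$ between dense Zariski open sets, with connected fibres $X_y$, and the general fibre is rationally connected \cite{C04,KMM,GHS}.
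\item[(F2)] A compact K\"ahler manifold $Y$ that is not uniruled has pseudo-effective $K_Y$. This is \cite{BDPP} for projective $Y$ and Ou's theorem \cite{Ou} in general.
\item[(F3)] A rationally connected compact K\"ahler manifold $F$ is projective \cite{C81}, simply connected, and has $H^q(F,\mO_F)=0$ for $q>0$ \cite[Corollary 4.18]{Deb}. If $\dim F\geq3$, it contains a smooth rational curve on which $T_F$ is ample \cite[Theorem IV.3.9]{Kol}.
\end{enumerate}

\noindent As in \cite{ZZ}, the preprint \cite{Ou} is needed for Theorems \ref{thm-rd} and \ref{thm-structure} when $X$ is not projective. We will not need it for Theorem \ref{thm-criterion}.

\begin{lemma}\label{lem-pullback}
Let $f:X\dashrightarrow Y$ be a dominant meromorphic map of compact complex manifolds, with $p=\dim Y$ and $K_Y$ pseudo-effective. Then $f^*K_Y$, its singular metric and the morphism $f^*K_Y\to\Omega_X^p$ extend across the indeterminacy set $Z$. This gives a pseudo-effective line bundle $L$ on $X$ and a nonzero morphism $L\to\Omega_X^p$.
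\end{lemma}

\begin{proof}
Pull $K_Y$ back to the graph of $f$, push it forward to $X$ and take the double dual. This reflexive sheaf of rank one is a line bundle $L$, equal to $f^*K_Y$ off $Z$. Since $Z$ has codimension at least two, the morphism extends by Hartogs' theorem, and the psh weights extend by \cite{GR}. As $f$ is a submersion on a dense open set, the morphism is nonzero and no weight is identically $-\infty$.
\end{proof}

\subsection{Averages of the curvature}
Here the metric is K\"ahler, and $\Sigma$ is a $p$-plane with unitary basis $e_1,\dots,e_p$. Put $\sca_p(\Sigma)=\tr_\Sigma\Theta_\Sigma$. On the unit sphere of $\C^p$, the mean of $v_i\bar v_jv_k\bar v_l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(p(p+1))$. So the mean of $\hsc$ on $\Sigma$ is $\frac{2}{p(p+1)}\sca_p(\Sigma)$, which is Berger's formula. The mean of $\rc$ is $\frac1p\tr\Theta_\Sigma$. Therefore
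\begin{equation}\label{eq-AB}
\sca_{a,b,p}(\Sigma)=A\tr_\Sigma\Theta_\Sigma+B\tr_{\Sigma^\perp}\Theta_\Sigma,
\qquad A=\frac ap+\frac{2b}{p(p+1)},\quad B=\frac ap .
\end{equation}
The sphere has only one unitarily invariant probability measure. Hence, for $k\leq p$,
\begin{equation}\label{eq-mean}
\sca_{a,b,p}(\Sigma)\text{ is the mean of }\sca_{a,b,k}\text{ over the $k$-planes in }\Sigma.
\end{equation}
We also need a case of the second variation argument of Ni and Zheng \cite{NZ,Ni}.

\begin{lemma}\label{lem-variation}
If $\sca_p\geq0$ at a point and $\sca_p(\Sigma)=0$, then $\Theta_\Sigma\geq0$ on $\Sigma^\perp$.
\end{lemma}

\begin{proof}
Let $v\perp\Sigma$ be a unit vector. Replace $e_j$ by $(e_j+tv)/\sqrt{1+|t|^2}$, $t\in\C$, to obtain a plane $\Sigma_t$. The function $\sca_p(\Sigma_t)$ has a minimum at $t=0$, so the coefficient of $t\bar t$ in its Taylor series is non-negative. With $R_{v\bar vi\bar i}=R(v,\bar v,e_i,\bar e_i)$ and similar notation, this coefficient is
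\[
2\sum_{i\neq j}(R_{v\bar vi\bar i}-R_{j\bar ji\bar i})+4R_{v\bar vj\bar j}-2R_{j\bar jj\bar j}
=2\big(\Theta_\Sigma(v)+R_{v\bar vj\bar j}-\Theta_\Sigma(e_j)\big).
\]
Summing over $j$ gives $(p+1)\Theta_\Sigma(v)\geq\sca_p(\Sigma)=0$.
\end{proof}

\section{BC positivity and rational connectedness}\label{sec-BC}

\subsection{The maximum principle}

\begin{proof}[\bf Proof of Theorem \ref{thm-vanishing}]
By Lemma \ref{lem-pullback}, it suffices to prove (1). Suppose that $L\to\Omega_X^p$ is nonzero, with $L$ pseudo-effective. Let $\eta$ be the image of a local frame of squared norm $e^{-\varphi}$. For a $p$-plane $\Sigma\subset T_{X,x}$ with basis $\xi_1,\dots,\xi_p$, set
\[
\Psi(x,\Sigma)=e^{\varphi(x)}\,\frac{|\eta(\xi_1,\dots,\xi_p)|^2}{\det\langle\xi_i,\xi_j\rangle}.
\]
This depends on neither the frame nor the basis. It is upper semi-continuous on the compact Grassmann bundle and is not identically zero. So it has a maximum $m>0$, at a point $(x,\Sigma)$ say.

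Choose $v$ with $\Theta_\Sigma(v)>0$, and coordinates $z$ centred at $x$. Take a normal holomorphic frame $\xi_1,\dots,\xi_n$ of $T_X$ at $x$ \cite[V.12.10]{Dem}, so that
\[
\langle\xi_i,\xi_j\rangle=\delta_{ij}-\sum_{k,l}R_{k\bar li\bar j}z^k\bar z^l+O(|z|^3).
\]
After a constant unitary change, $\xi_1,\dots,\xi_p$ span $\Sigma$ at $x$. On the disc $z=tv$, the function $u=\varphi+\log|\eta(\xi_1,\dots,\xi_p)|^2$ is subharmonic, $u(0)=\log m$, and
\[
u(t)\leq\log m+\log\det\langle\xi_i,\xi_j\rangle_{i,j\leq p}=u(0)-\Theta_\Sigma(v)|t|^2+O(|t|^3).
\]
A subharmonic function has no strict local maximum, so this is impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-rd}]
The base $Y$ of the MRC fibration has pseudo-effective canonical bundle by (F1) and (F2). Theorem \ref{thm-vanishing} thus excludes $\dim Y\geq k$.
\end{proof}

\subsection{A conformal factor around one curve}
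In this subsection $R^h(v)$ denotes the Hermitian endomorphism $R^h(v,\bar v)$ of $T_X$. A conformal change gives
\begin{equation}\label{eq-conformal}
R^{e^{-\phi}h}(v)=R^h(v)+\phi_{v\bar v}\,\mathrm{Id}.
\end{equation}

\begin{proposition}\label{prop-curve}
Let $X$ be compact K\"ahler with $n\geq2$. If $T_X$ is ample on a smooth rational curve $C\subset X$, then $T_X$ is uniformly RC-positive.
\end{proposition}

\begin{proof}
Lengths of vectors and $\Delta$ refer to a fixed K\"ahler metric. The bundle $T_X|_C$ and its quotient $N=N_{C/X}$ are sums of line bundles of positive degree. Give both of them metrics of positive curvature, and extend the first to a Hermitian metric $h$ on $T_X$. Then $R^h(v)>0$ for nonzero $v$ tangent to $C$.

\smallskip
\emph{Step 1: good directions near $C$.}
In a chart $(t,z)\in\C\times\C^{n-1}$ with $C=\{z=0\}$, view $z$ as a vector of $N_t$ and let $q(t,z)$ be its squared norm. The functions $q$ from different charts agree up to $O(|z|^3)$. A partition of unity therefore gives a smooth $r\geq0$ on $X$, vanishing exactly on $C$, with $r=q+O(|z|^3)$ in each chart.

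Let $v=\p_t+O(|z|)$ be the horizontal lift of $\p_t$ for the Chern connection of $N$. Then $q_{v\bar v}=-R^N(\p_t,\bar\p_t,z,\bar z)$. The remainder $r-q$ contributes only $O(|z|^3)$ to $r_{v\bar v}$, because each $z$-derivative comes with a factor $O(|z|)$. Cover $C$ by finitely many small charts and normalize $v$. We obtain $c>0$ and $0<\epsilon<\frac12$ such that every $x$ with $r(x)\leq\epsilon$ has a unit vector $v_x$ with
\[
R^h(v_x)>0,\qquad r_{v_x\bar v_x}\leq-c\,r(x).
\]
By Sard's theorem we may take $\epsilon$ to be a regular value of $r$.

\smallskip
\emph{Step 2: two functions.}
Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ otherwise. Put $u=\chi(\epsilon-r)$, so that $u_{v\bar v}=\chi''\,|\p r(v)|^2-\chi'\,r_{v\bar v}$. Since $\chi''\geq0$ on $[0,\frac12]$,
\begin{equation}\label{eq-bump}
u_{v_x\bar v_x}\geq c\,r\,\chi'(\epsilon-r)\qquad\text{on }\{r\leq\epsilon\}.
\end{equation}
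Moreover $\chi''/\chi'\to\infty$ as $s\to0^+$, and $dr\neq0$ on $\{r=\epsilon\}$. Hence there is $0<\delta<\epsilon$ such that $\Delta u\geq0$ on $\{r\geq\delta\}$.

Choose $K$ with $R^h(v)>-K\,\mathrm{Id}$ for all unit vectors $v$. There is a smooth $w$ that vanishes near $C$ and satisfies $\Delta w=nK$ on $\{r\geq\delta\}$. Indeed, solve Poisson's equation with a right side of mean zero that equals $nK$ on this set, and cut the solution off inside $\{r<\delta\}$.

\smallskip
\emph{Step 3: the metric.}
Let $\phi=w+Tu$ with $T>0$, and apply \eqref{eq-conformal}. On $\{r\geq\delta\}$ we have $\Delta\phi\geq nK$. So some unit vector has $\phi_{v\bar v}\geq K$, and then $R^{e^{-\phi}h}(v)>0$. On $\{r\leq\delta\}$ we use $v_x$. Outside the support of $w$ this works for every $T$, by \eqref{eq-bump}. On the compact set $\operatorname{supp}w\cap\{r\leq\delta\}$, the right side of \eqref{eq-bump} has a positive minimum, so $v_x$ works once $T$ is large.
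\end{proof}

\subsection{Proof of Theorem \ref{thm-criterion} and an application}

\begin{proof}[\bf Proof of Theorem \ref{thm-criterion}]
(1)$\Rightarrow$(2). If $n=1$, then $X=\PP^1$. If $n\geq3$, combine (F3) with Proposition \ref{prop-curve}. If $n=2$, then $X$ is an iterated blow-up of $\PP^2$ or of a Hirzebruch surface $\mathbb F_e$. A general line, respectively a general section of self-intersection $e+2$, misses the blown-up points. It lifts to a smooth rational curve $C$ with $C^2>0$. The extension $T_X|_C$ of $\mO(C^2)$ by $\mO(2)$ is ample, and Proposition \ref{prop-curve} applies again.

(2)$\Rightarrow$(3) is immediate from the definitions.

(3)$\Rightarrow$(1) is Theorem \ref{thm-rd} with $k=1$. Here Theorem \ref{thm-vanishing}(1) gives $H^0(X,\Omega_X^2)=0$, so $X$ is projective by Kodaira's theorem. Thus only the projective case of (F2) is used.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}(1)]
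As in \cite{ZZ}, we choose a separate conformal metric for each $p$. Let $e^ug$ have $\hsc>0$, with $g$ K\"ahler. By \eqref{eq-conformal}, $\hsc^g(v)>u_{v\bar v}$ for $g$-unit vectors $v$. Averaging over a $p$-plane $\Sigma$ shows that $\Theta^g_\Sigma-\frac{p+1}{2}\pp u$ has positive trace on $\Sigma$. This form is $\Theta_\Sigma$ for the metric $e^{(p+1)u/(2p)}g$. So $T_X$ is BC-$p$ positive for all $p$.
\end{proof}

\section{Structure theorems for intermediate curvature conditions}\label{sec-structure}

Let $(X,g)$ be compact K\"ahler, with K\"ahler form $\omega$ and $dV=\omega^n/n!$. Let $f:X\dashrightarrow Y$ be as in (F1), and assume $p=\dim Y\geq1$. By (F2), Lemma \ref{lem-pullback} provides $L\to\Omega_X^p$. Denote by $\eta$ the image of a local frame of $L$ of squared norm $e^{-\varphi}$. Then
\[
\psi=e^\varphi|\eta|^2
\]
is a globally defined bounded function on $X$, positive almost everywhere.

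\subsection{Two integrals}
On $X^\circ$, put $V=\ker df$, $\Sigma=V^\perp$ and $\Theta=\Theta_\Sigma$. There $\eta$ is a nowhere vanishing holomorphic multiple of $f^*dw$, where $dw=dw^1\wedge\dots\wedge dw^p$ in local coordinates on $Y$. So $\rho=\pp\log|\eta|^2$ is a well-defined smooth form on $X^\circ$.

Take a unitary frame whose first $p$ vectors span $\Sigma$, with dual frame $e^1,\dots,e^n$. Then $\eta$ is a multiple of $e^1\wedge\dots\wedge e^p$, and the Bochner formula reads $(|\eta|^2)_{v\bar v}=|\nabla_v\eta|^2+\Theta(v)|\eta|^2$. Consequently
\begin{equation}\label{eq-rho}
\rho=\Theta+\gamma,\qquad
\gamma(v)=\frac{|\nabla_v\eta|^2}{|\eta|^2}-\frac{|\langle\nabla_v\eta,\eta\rangle|^2}{|\eta|^4}\geq0,
\end{equation}
and $\gamma(v)=0$ exactly when $\nabla_v\eta\in\C\eta$. The forms $|\eta|^2\Theta$ and $|\eta|^2\gamma$ are locally bounded near every point of $X$. Hence all the integrands below are bounded, and the null set $X\setminus X^\circ$ can be ignored.

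\begin{proposition}\label{prop-integrals}
We have $\Delta\psi\geq\psi\tr\rho$ as distributions on $X$, and
\begin{equation}\label{eq-integrals}
\int_X\psi\tr\rho\,dV\leq0,\qquad \int_X\psi\tr_V\rho\,dV=0.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is local. If $\varphi$ is smooth, then so is $\psi$, and on $X^\circ$
\[
\Delta\psi\geq\psi\,\Delta\log\psi=\psi(\Delta\varphi+\tr\rho)\geq e^\varphi|\eta|^2\tr\rho .
\]
In general, apply this to smooth psh functions decreasing to $\varphi$. The functions $\psi$ and $e^\varphi|\eta|^2\tr\rho$ then pass to the limit by dominated convergence. Testing the resulting inequality against the constant $1$ gives the first formula in \eqref{eq-integrals}.

For the second, let $e^{-\varphi_Y}$ be the squared norm of $dw$. Then $\nu=e^{\varphi_Y}(\sqrt{-1})^{p^2}dw\wedge d\bar w$ is a globally defined measure on $Y$. In the frame above one sees that
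\[
\psi\,dV=f^*\nu\wedge\frac{\omega^{n-p}}{(n-p)!}\qquad\text{on }X^\circ .
\]
By Fubini's theorem,
\[
\int_X\psi\tr_V\rho\,dV=\int_{Y^\circ}\Big(\int_{X_y}\tr_V\rho\;\frac{\omega^{n-p}}{(n-p)!}\Big)\,d\nu(y).
\]
On the compact K\"ahler manifold $X_y$, the function $\tr_V\rho$ is the Laplacian of the smooth function $\log|f^*dw|^2$. So every inner integral vanishes.
\end{proof}

Let $A,B$ be as in \eqref{eq-AB}, and suppose $A\geq0$. Since $A\tr_\Sigma\rho+B\tr_V\rho=A\tr\rho+(B-A)\tr_V\rho$, formulas \eqref{eq-rho} and \eqref{eq-integrals} give
\begin{equation}\label{eq-main}
\int_X\psi\,\big(\sca_{a,b,p}(\Sigma)+A\tr_\Sigma\gamma+B\tr_V\gamma\big)\,dV\leq0.
\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{cor}(2)]
Suppose $p\geq1$ and take $(a,b)=(1,-1)$, so that $A,B\geq0$. The function $\sca_{1,-1,p}(\Sigma)$ is non-negative, and it is positive on a nonempty open subset of $X^\circ$. This contradicts \eqref{eq-main}.
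\end{proof}

\subsection{Splitting of the tangent bundle}

\begin{proposition}\label{prop-splitting}
Under the hypotheses of Theorem \ref{thm-structure}, suppose $p\geq k$. Then $V$ and $\Sigma$ extend to parallel subbundles of $T_X$, and $\rc$ vanishes on $\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq-mean}, $\sca_{a,b,p}\geq0$. Also $B\geq0$ and $A>0$: this is clear if $b\geq0$, and if $b<0$ then $pA\geq a+\frac{2b}{k+1}>0$. The three terms in \eqref{eq-main} are thus non-negative and continuous on $X^\circ$, so
\[
\sca_{a,b,p}(\Sigma)=0,\qquad\tr_\Sigma\gamma=0,\qquad B\tr_V\gamma=0\qquad\text{on }X^\circ.
\]
If $a>0$, it follows that $\tr_V\gamma=0$. If $a=0$, Lemma \ref{lem-variation} gives $\tr_V\Theta\geq0$, and the second formula in \eqref{eq-integrals} again forces $\tr_V\gamma=0$. Since $\gamma\geq0$, we get $\gamma=0$ in both cases.

As $\eta$ is holomorphic, this means that the line $\C\eta$ is parallel on $X^\circ$. So is its kernel $V$. The orthogonal projection onto $V$ is then parallel, hence holomorphic, and it is bounded. By Riemann's extension theorem it extends to $X$, and by continuity it remains a parallel orthogonal projection (this extension argument is also used in \cite{W}).

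The curvature now preserves $V$ and $\Sigma$. For $v\in V$ and $e\in\Sigma$ we therefore have $R(v,\bar v,e,\bar e)=R(e,\bar v,v,\bar e)=0$. Thus $\rho=\Theta$ vanishes on $V$ and equals $\rc$ on $\Sigma$, and $\tr\rho=\sca_{a,b,p}(\Sigma)/A=0$. Proposition \ref{prop-integrals} gives $\Delta\psi\geq0$. Having total mass zero, $\Delta\psi$ vanishes, so $\psi$ equals a positive constant almost everywhere. Then $\rho=-\pp\varphi\leq0$ on $X^\circ$. Its trace is zero, so $\rho=0$. Hence $\rc$ vanishes on $\Sigma$ over $X^\circ$, and by continuity over $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-structure}}
Assume $\rd(X)\leq n-k$, that is, $p\geq k$. We conclude with a covering argument of the kind used for $\rc\geq0$ in \cite{CDP}.

Apply de Rham's theorem for K\"ahler manifolds \cite[IX.8]{KN} to the parallel splitting of Proposition \ref{prop-splitting}. The universal cover of $X$ is a K\"ahler product $M\times F$ of simply connected factors, tangent to $\Sigma$ and $V$ respectively, and $M$ is Ricci-flat. A general fibre $X_y$ is a leaf of $V$, so it is covered by $F$. It is simply connected by (F3). Hence $F\cong X_y$ is compact and rationally connected.

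The deck group $\Gamma$ preserves both foliations, so it acts diagonally, by holomorphic isometries of $M$ and of $F$. The action on $M$ is properly discontinuous because $F$ is compact. It is also free. Indeed, every automorphism of $F$ has holomorphic Lefschetz number $1$ by (F3), and so has a fixed point \cite{AB}. An element of $\Gamma$ fixing a point of $M$ therefore fixes a point of $M\times F$, and is trivial.

It follows that $Y'=M/\Gamma$ is a compact Ricci-flat K\"ahler manifold with fundamental group $\Gamma$, and that
\[
X=(M\times F)/\Gamma\longrightarrow Y'
\]
is a locally constant fibration satisfying (1). We take $Y'$ as the base in the theorem.

On $M$ we have $\sca_{a,b,k}\geq0$. By \eqref{eq-mean}, its mean at each point is $\sca_{a,b,p}(T_M)=0$, so it vanishes identically. This proves (2). Finally, for a unit vector $v$ tangent to $F$, formulas \eqref{eq-mean} and \eqref{eq-AB} give
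\[
0\leq(p+1)\sca_{a,b,p+1}(T_M\oplus\C v)=a\rc(v,\bar v)+\frac{2b}{p+2}\hsc(v),
\]
which is (3). \qed

\end{document}
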